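\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\eop}[1]{\hfill\fbox{\bf #1}\medskip}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\B}{{\cal B}}

\title{The distribution of the Hurwitz constants\\
of one-cusped hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $M$ be a finite volume hyperbolic $3$-manifold with one cusp.
Its Hurwitz constant is the best constant in Dirichlet's theorem for the
geodesics issued from the cusp. Hersonsky and Paulin raised the question of
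the distribution of these constants and of their infimum. We prove that they
are dense in the half-line $[208^{-1/8},+\infty[$, and that every rational
multiple of $\sqrt5$ in its interior occurs. This half-line begins below
$13^{-1/4}$. Hence the Eisenstein orbifold and the figure eight knot
complement are not extremal.\footnote{{\bf AMS codes:} 11 J 06, 30 F 40,
57 K 32, 20 F 67. {\bf Keywords:} Hurwitz constant, horoball packing, maximal
cusp, totally geodesic surface, Dehn filling.}
\end{abstract}

\section{Introduction}

Let $M$ be a complete orientable hyperbolic $3$-manifold with finite volume
and one cusp. Hersonsky and Paulin \cite{HP} approximate the geodesic lines
issued from the cusp by those which come back to it, and call the best
approximation constant the {\it Hurwitz constant} $K_M$. They show that
$-\log 2K_M$ is the infimum of the heights of the closed geodesics, measured
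from the boundary of the maximal cusp neighborhood.

For a one-cusped Bianchi orbifold, $K_M$ is the classical approximation
constant of an imaginary quadratic field (see \cite{Per,Poi,Vul}). The
smallest of these is Perron's constant
$$13^{-1/4}=0.5266\dots$$
of $\QQ(\sqrt{-3})$. It is also the constant of the figure eight knot
complement, whose maximal cusp lifts to a densest horoball packing of $\HH^3$.
The introduction of \cite{HP} leaves open how the numbers $K_M$ are
distributed, and what their infimum is. Our main result is the following.

\begin{theo}\label{main}
Let $K>208^{-1/8}=0.5131\dots$ be a rational multiple of $\sqrt5$. There are
infinitely many orientable finite volume hyperbolic $3$-manifolds with one
cusp whose Hurwitz constant is equal to $K$.
\end{theo}

\begin{coro}
The Hurwitz constants of the one-cusped hyperbolic $3$-manifolds are dense in
$[208^{-1/8},+\infty[$. In particular, their infimum is strictly less than
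$13^{-1/4}$.
\end{coro}

This settles the question of the distribution on a half-line containing the
constants of all the one-cusped Bianchi orbifolds. We do not determine the
infimum, which is positive by a theorem of Parkkonen and Paulin \cite{PP1}, nor
the values below $208^{-1/8}$. The half-line above is different in nature from
the Hall ray of \cite{PP2}. There, one manifold is fixed and one geodesic has to
be constructed. Here the manifold varies, and all its geodesics have to be
controlled.

\medskip
Our second result reduces Theorem \ref{main} to a packing problem. Let
$\omega=e^{2i\pi/3}$, $\OO=\ZZ[\omega]$ and $V=\QQ(\omega)\cup\{\infty\}$. Let
$(B_v)_{v\in V}$ be the {\it Ford horoballs}: $B_\infty$ is bounded by the
horizontal plane at Euclidean height $1$, and $B_{p/q}$ has Euclidean diameter
$|q|^{-2}$ for $p,q$ coprime. For a horoball $B$ and $s>0$, let $sB$ be the
horoball obtained by enlarging $B$ by the signed distance $\log s$. For a
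geodesic line $c$ and a family $\B$ of horoballs, set
$$\kappa(c,\B)=\inf\{s/2 \;:\; c \mbox{ meets } sB \mbox{ for some } B\in\B\}.$$

A {\it weight} is a map $w:V\to\QQ\,\cap\,]0,3/2]$, invariant under a finite
index subgroup of ${\rm PSL}_2(\OO)$, such that the horoballs $w(v)B_v$ have
disjoint interiors. Let $K(w)$ be the supremum over all geodesic lines $c$ of
$\kappa(c,\{w(v)B_v\})$.

\begin{theo}\label{realize}
Let $w$ be a weight and $u$ a rational number with
$0<u\leq\min\{1,1/\max w\}$. If $K=\frac{1}{u\sqrt5}$ is greater than $K(w)$,
then $K$ is the Hurwitz constant of infinitely many orientable finite volume
hyperbolic $3$-manifolds with one cusp.
\end{theo}

A weight comes from a manifold with several cusps, whose sizes are chosen
independently. With only one cusp, this freedom seems to be lost. We recover it
by regluing totally geodesic surfaces by isometries which rescale the
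horoballs. These surfaces are kept so far apart that they create no new low
geodesic. Further regluings then join all the cusps into one.

Cutting and regluing along totally geodesic surfaces goes back to
\cite{Ada,GPS}, and the control of the number of cusps by the combinatorics of
a gluing is used for instance in \cite{KM}. Packings by horoballs of unequal
sizes were studied, for their density, in \cite{KS}. The finite covers that we
need come from the work of Agol and Wise \cite{Ago,Wis}, which is used in a
similar way in \cite{PW} to match covers along boundary surfaces.

\section{Packings by Eisenstein horoballs}

If $\B_M$ is the family of horoballs covering the maximal cusp neighborhood of
$M$, then \cite[Theorem 3.4]{HP} says that
\begin{equation}\label{HP}
K_M=\sup\{\kappa(c,\B_M)\;:\;c\mbox{ covers a closed geodesic of }M\}.
\end{equation}
The distance between $B_{p/q}$ and $B_{p'/q'}$ is $2\log|pq'-p'q|$. If the
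endpoints of $c$ are the roots of a binary quadratic form $f$ with discriminant
$\Delta$, then
\begin{equation}\label{form}
\kappa(c,\{B_{p/q}\})=|f(p,q)|/\sqrt{|\Delta|}.
\end{equation}
Indeed, this is clear for $B_\infty$, and both sides are equivariant.

\subsection{A packing better than the Ford packing}

We use the following theorem of Poitou \cite{Poi} (see also \cite{Sch}). {\it
If $\xi\in\CC-\QQ(\omega)$, and if neither $\xi$ nor $\overline\xi$ is
equivalent under ${\rm PGL}_2(\OO)$ to a root of $z^2-\omega z-1$, then
$\liminf |q|^2|\xi-p/q|\leq 1/2$.}

Reduction modulo $2$ maps $V$ onto the projective line over $\OO/2\OO$, which
has the five points $\infty,0,1,\omega,\omega^2$.

\begin{prop}\label{packing}
Let $\lambda\in[1,3/2]$ be rational. Set $w(v)=\lambda$ if $v\equiv\infty$
modulo $2$, and $w(v)=1/\lambda$ otherwise. Then $w$ is a weight, and
$$K(w)\leq\max\{13^{-1/4}/\lambda,\;\lambda/2\}.$$
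\end{prop}

\dem Ford horoballs with congruent centers are at distance at least $\log4$,
and $w(v)w(v')\leq1$ for the other pairs. So $w$ is a weight.

Let $\xi$ be an endpoint of a geodesic line $c$, and let $\kappa$ be the value
of $c$ for the weighted horoballs. If $\xi\in V$, then $\kappa=0$. If Poitou's
theorem applies to $\xi$, then $\kappa\leq\lambda/2$, since $c$ is asymptotic to
the vertical line above $\xi$.

Otherwise $c$ is asymptotic to the image of the axis $c_0$ of
$A:z\mapsto\omega+1/z$ by an isometry which preserves the Ford packing and
permutes the five classes. By (\ref{form}), we have
$\kappa(c_0,\{A^nB_\infty\})=|\omega^2+4|^{-1/2}=13^{-1/4}$ for all $n\in\ZZ$.
Modulo $2$, the orbit of $\infty$ under $A$ is the cycle
$\infty,\omega,1,\omega^2,0$. Hence every fifth one of the corresponding
horoballs has weight $\lambda$, and $\kappa\leq13^{-1/4}/\lambda$.
\eop{\ref{packing}}

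As $\lambda$ tends to $(2\cdot13^{-1/4})^{1/2}=1.026\dots$, this bound tends to
$208^{-1/8}$. For $K>208^{-1/8}$, the number $u=1/(K\sqrt5)$ is less than
$0.88$. Hence Theorem \ref{main} follows from Theorem \ref{realize}, whose proof
occupies the rest of the paper.

\subsection{The walls}

Let $\Pi$ be the vertical plane above the real axis. A {\it mirror} is an image
of $\Pi$ under $G={\rm PSL}_2(\OO)$. The mirrors through $\infty$ lie above the
lines $a+\omega^j{\mathbb R}$ with $a\in\OO$. The other ones are hemispheres
with radius $1/|2\,{\rm Im}(c\overline d)|\leq1/\sqrt3$, where $c,d\in\OO$.
Therefore:
\begin{equation}\label{mirror}
\mbox{if $s\leq3/2$ and $sB_v$ meets a mirror, then it is centered on this
mirror.}
\end{equation}
The stabilizer of $\Pi$ in $G$ is ${\rm PSL}_2(\ZZ)$, so the mirrors have a
$G$-invariant transverse orientation. Parallel mirrors through $\infty$ differ
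by a translation in $G$, hence they are oriented in the same direction.

The points of $V$ on a mirror reduce modulo $2$ to a triple. The mirrors are
unions of faces of the tessellation by regular ideal tetrahedra with vertex set
$V$, so two mirrors which cross share an edge. The three mirrors through the
edge $]0,\infty[$ have the triples $\{0,\infty,\omega^j\}$. Thus the triples of
two crossing mirrors have exactly two common points. It follows that the mirrors
with triple $\{\infty,0,1\}$ or $\{\infty,\omega,\omega^2\}$ are pairwise
disjoint. Every $v\in V$ lies on one of them, since the mirrors through $v$
realize all the triples containing its class.

The principal congruence subgroup $G(2)$ is torsion free, as its traces lie in
$2+4\OO$. Let $M_0=G(2)\backslash\HH^3$. The images of the above disjoint
mirrors in $M_0$, or in a finite cover of $M_0$, will be called {\it walls}. In
$M_0$, they are thrice-punctured spheres. The walls cut each cusp torus along a
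nonempty family of parallel, coherently oriented circles, called {\it
punctures}.

From now on, fix $w$, $u$ and $K$ as in Theorem \ref{realize}. Fix a finite
regular cover $M_1$ of $M_0$ whose group preserves $w$, so that each cusp $e$ of
$M_1$ has a weight $w(e)$. Fix a puncture $p(e)$ on each cusp $e$.

\section{Finite covers in which short cycles lift}

Let $\Gamma\backslash\Omega$, with $\Omega\subset\HH^3$ convex, be a compact
orientable hyperbolic $3$-orbifold with totally geodesic, possibly empty,
boundary. Let $Z_1,\dots,Z_r$ be closed connected totally geodesic suborbifolds
of dimension $1$ or $2$, and let $P_i$ be the stabilizer of a lift of $Z_i$.
Assume that distinct lifts of the $Z_i$'s have no common point at infinity, and
that every torsion element of $\Gamma$ is conjugate into some $P_i$.

In a cover of this orbifold, an {\it object} is a component of the preimage of
some $Z_i$. A {\it $(k,\ell)$-cycle} is a cyclic sequence of at most $k$
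objects, together with a path of length at most $\ell$ from each one to the
next. It {\it lifts} if it is the image, term by term, of a cycle of $\Omega$.
The next result belongs to the theory of Dehn fillings of groups (compare with
the lifting of polygons in \cite{DHS}).

\begin{prop}\label{lift}
Given $k$ and $\ell$, there are finite index subgroups $P'_i\subset P_i$ with
the following property. If $N_i\subset P_i'$ are torsion free, finite index,
normal subgroups of $P_i$, then $\Gamma$ has a torsion free, finite index, normal
subgroup $\Gamma'$ such that $\Gamma'\cap P_i=N_i$ and every $(k,\ell)$-cycle of
$\Gamma'\backslash\Omega$ lifts.
\end{prop}

\dem The hyperbolic group $\Gamma$ is virtually compact special
\cite{Ago,Wis}. The $P_i$'s form an almost malnormal family of quasiconvex
subgroups, so $\Gamma$ is hyperbolic relative to them. Let $H$ be the normal
closure of the $N_i$'s. If the $P'_i$'s are deep enough, the following hold.
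\begin{enumerate}
\item One has $H\cap P_i=N_i$, and $H$ avoids any finite subset of
$\Gamma-\{1\}$ given in advance \cite[Theorem 1.1]{Osi2}.
\item The group $\Gamma/H$ is virtually special, hence residually finite. This
is the malnormal special quotient theorem \cite{Wis,AGM}.
\item There is a constant $C_0$, independent of the $N_i$'s, such that in a
$(k,\ell)$-cycle of $H\backslash\Omega$ with pairwise distinct objects, the two
endpoints of paths on each object are at distance at most $C_0$ in this object.
This is the bound on the isolated components of a relative cycle
\cite[Lemma 2.27]{Osi1}. It is uniform because the groups $\Gamma/H$ satisfy a
common linear relative isoperimetric inequality \cite[Lemma 5.3]{Osi2}.
\end{enumerate}

By (3), a cycle of $H\backslash\Omega$ with distinct objects can be completed
inside its objects into a loop of length at most $k(\ell+C_0)$. By (1), we may
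assume that such loops lift to loops. If an object is repeated, split the cycle
there into two shorter ones, lift them by induction, and translate one of them
by $H$ so that the two lifts of this object agree. Thus all the
$(k,\ell)$-cycles of $H\backslash\Omega$ lift.

The objects of $H\backslash\Omega$ have diameter at most some $\delta$. By (2),
$\Gamma/H$ has a finite index normal subgroup whose nontrivial elements move
every point by more than $k(\ell+\delta)$. Its preimage $\Gamma'$ is as
required. \eop{\ref{lift}}

We apply this to $M_0$. In a finite cover $N$ of $M_0$, we identify each cusp
with its Ford neighborhood, and the {\it objects} are now the cusps and the
walls. The {\it Ford height} of a point of $\HH^3$ is its distance to the
complement of the Ford horoballs. Given $R$, a point is {\it low} if its Ford
height is at most $R$. Two objects of $N$ are {\it close} if they have lifts
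within distance $R$ of a common low point. A {\it chain} is a sequence of at
most six objects, each close to the next.

\begin{prop}\label{cover}
Let $D>0$ and let $n\geq1$ be an integer. There is a function $L\mapsto C(L)$
such that, for every $R$ large enough, $M_0$ has a finite regular cover $N$
covering $M_1$ with the following properties.
\begin{enumerate}
\item[(a)] When a lift of a wall is sent to $\Pi$ by an element of $G$, the group
of the wall is sent into the principal congruence subgroup of level $n$ of
${\rm PSL}_2(\ZZ)$.
\item[(b)] Two distinct lifts of one object are never within distance $R$ of a
common low point. A wall crosses a cusp at most once. If it does, and if a lift
of each is within distance $R$ of a common low point, then the horoball is
centered on the plane.
\item[(c)] Let $\Sigma$ be a wall and $A$ a union of cusps crossed by $\Sigma$.
Assume that $C(L)\leq R$, and that $x\in\HH^3$ has Ford height at most $L$ and is
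within distance $L$ of two distinct Ford horoballs. If both cover cusps at
distance at most $D$ from $\Sigma\cup A$, then $x$ is within distance $C(L)$ of
the preimage of $\Sigma\cup A$.
\item[(d)] Let $\Sigma$ be a wall and $v$ a cusp of $N$, above a cusp $e$ of
$M_1$. There is a wall $\Sigma_v$, crossing $v$ above $p(e)$, such that every
chain from $\Sigma_v$ to $\Sigma$ contains $v$.
\end{enumerate}
\end{prop}

Note that $A$ may be empty in (c).

\medskip
\dem Fill each cusp of $M_0$ along the slope of its punctures, with cone angle
$2\pi/d$. For $d$ large, this gives a closed hyperbolic orbifold $M_0(d)$, which
converges geometrically to $M_0$ \cite{Thu,DM}. The walls become totally geodesic
triangle orbifolds, orthogonal to the singular geodesics. (Cut along the walls,
double, fill, and use the rigidity of triangle orbifolds to glue back.) Choose
tubes around the singular geodesics which converge to the Ford cusps.

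Given $R$, take $d$ so large that the ball of radius $10R$ around any low point
is almost isometric to a ball in the universal cover of $M_0(d)$, planes
corresponding to planes and horoballs to tubes. Take $d$ also sufficiently
divisible, so that $M_1$ and the level $n$ covers of the walls extend to orbifold
covers.

Apply Proposition \ref{lift} to the walls and the singular geodesics of $M_0(d)$,
with $k=12$ and with $\ell$ equal to $3R$ plus twice the largest tube radius.
Choose the $N_i$'s inside the group of the filled $M_1$ and, for the walls, of
level $n$. Intersect $\Gamma'$ with the group of the filled $M_1$, and remove the
preimages of the singular geodesics, which we call the {\it cores}. We get a
cover $N$ satisfying (a). Close objects give paths of length at most $\ell$
between the corresponding walls or cores.

\smallskip
(b) The three assertions follow by lifting a cycle with one or two objects. For
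the second one, note that a line crosses a plane at most once. For the third one,
note that by (\ref{mirror}) and convexity, a horoball not centered on the plane
corresponds to a tube disjoint from the plane.

\smallskip
(c) Let $b,b'$ be the two cusps. Consider the cycle $b,b',a',\Sigma,a$, where the
first path goes through $x$, and where $a,a'$ are cusps of $A$ within distance
$D$ of $b,b'$. Omit $a$ or $a'$ when $\Sigma$ itself is within distance $D$. Lift
this cycle to the universal cover of $M_0(d)$. The union $Q$ of the lifted plane
and of the lifted tubes of $a,a'$ is quasiconvex with an absolute constant. The
lifted tubes $T,T'$ of $b,b'$ contain points $y,y'$ within distance $D+1$ of $Q$.

Let $z$ be a center of the triangle $x,y,y'$. For an absolute constant $c_0$,
the point $z$ is within distance $L+c_0$ of both $T$ and $T'$, and within
distance $D+c_0$ of $Q$. The set of points within distance $L+c_0+1$ of two
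horoballs with disjoint interiors has diameter bounded in terms of $L$. The
corresponding set for $T,T'$ is convex and contains $x$, and near $x$ the tubes
approximate two such horoballs. So $d(x,z)$ is bounded in terms of $L$ only. This
bounds $d(x,Q)$ in terms of $L$ and $D$, and the bound transfers back to the
cusped manifold.

\smallskip
(d) Call a wall crossing $v$ {\it bad} if some chain avoiding $v$ joins it to
$\Sigma$. Two bad walls give a cycle with at most $12$ objects, passing once
through the core of $v$. Lift it. The projections on the lifted core of the other
lifted objects have diameters bounded in terms of $M_0(d)$, by cocompactness and
since they share no point at infinity with this core. Hence any two bad walls
cross the core of $v$ within a distance depending only on $M_0(d)$ and $\ell$.
The crossings above $p(e)$ recur along this core with a period independent of
$N$. If the groups $N_i$ of the singular geodesics are chosen with large enough
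index, one of these crossings belongs to a wall which is not bad.
\eop{\ref{cover}}

\section{Changing the size of a cusp}\label{blocks}

Let $P\geq2$ be an integer such that $P\geq mm'$ whenever the reduced fraction
$m/m'$ is $u$ or a value of $w$. Set
$$\sigma=1/P,\qquad h=\log P,\qquad D=2h+|\log2K|,\qquad n=P!\;.$$
Let $N$ be given by Proposition \ref{cover}. The number $R$ is taken large in
terms of $w,u,P$ and of the function $C$ only. The lower bounds it must satisfy
will appear in the proofs.

\subsection{The blocks}

A {\it block} is a copy of $N$ with a distinguished wall $\Sigma$ and a weight on
each cusp. A cusp with weight $s$ carries the horoballs $sB_v$. We use the
following finite list of blocks.

\begin{defi}({\bf Golden block}).
Choose any wall $\Sigma$. The cusps at distance at most $D$ from $\Sigma$ have
weight $u$ and are called {\rm small}. The other ones have the weight given by
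$w$ and are called {\rm standard}.
\end{defi}

Now let $e$ be a cusp of $M_1$, and let $t=m/m'$ be one of the three numbers
$w(e),u,\sigma$. Choose a cusp $v_0$ above $e$ and a wall $\Sigma$ crossing it.
Use $G$ to send lifts of them to $B_\infty$ and $\Pi$. The Ford horodiscs of
$\Pi$ are sent by $z\mapsto z/t$ to a new family of horodiscs, which contains the
trace of $tB_\infty$. The image of the horodisc at $p/q$ is the Ford horodisc with
the same new center, multiplied by
$$mm'/\gcd(m'p,mq)^2\in[\sigma,1/\sigma].$$
The new family is invariant under the principal congruence subgroup of level
$mm'$. By Proposition \ref{cover} (a) and (b), it defines a weight on each cusp
crossed by $\Sigma$.

\begin{defi}({\bf Scaling blocks}).
In the block $T(e,t)$, the cusps crossed by $\Sigma$ have the weights just
defined. The cusp $v_0$, with weight $t$, is {\rm marked}, and the other ones are
{\rm big}. The remaining cusps at distance at most $D$ from $\Sigma$ or from a
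big cusp have weight $\sigma$ and are {\rm small}. All the cusps left have the
weight given by $w$ and are {\rm standard}. The marked cusp counts as standard in
the block $T(e,w(e))$, and as small in the other two.
\end{defi}

With its weighted cusp neighborhoods, the distinguished wall of a scaling block
is isometric to a finite cover of the modular orbifold with its maximal cusp
neighborhood. This is what will allow us to glue all these walls to one another.

In each block, choose a wall $\Sigma_v$ as in Proposition \ref{cover} (d) for
every cusp $v$ which is not big.

\begin{lemm}\label{block}
In each block, the following hold.
\begin{enumerate}
\item[(i)] The wall $\Sigma_v$ is close neither to $\Sigma$ nor to a nonstandard
cusp other than $v$.
\item[(ii)] A cusp is crossed by $\Sigma_b$ for at most one small cusp $b$. A
marked standard cusp is crossed by none of these walls.
\item[(iii)] The weighted horoballs have disjoint interiors. If one of them meets
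a lift of $\Sigma$ or of some $\Sigma_v$, it is centered on it.
\end{enumerate}
\end{lemm}

\dem A nonstandard cusp is close to $\Sigma$, or is close to a big cusp, which is
close to $\Sigma$. Hence (i) follows from the definition of $\Sigma_v$.

Assume that a cusp $v$ is crossed by $\Sigma_b$ and $\Sigma_{b'}$ with
$b\neq b'$ small. Then $v\neq b$ by (i). The sequence
$\Sigma_b,v,\Sigma_{b'},b'$ extends, through at most one big cusp, to a chain
ending at $\Sigma$ and avoiding $b$, which is impossible. If $v$ is marked and
standard, consider the chain $\Sigma_b,v,\Sigma$. This proves (ii).

Two standard horoballs have disjoint interiors. The product of a small weight
with a small or standard one is at most $1$, and so is the product of $\sigma$
with any weight. Ford horoballs at distance more than $D\geq2h$ remain disjoint
after weighting. There remains the case of a big horoball within distance $D$ of a
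big or marked one. By Proposition \ref{cover} (c) with $A$ empty, and then (b),
both are centered on a common lift of $\Sigma$. Their traces on it have disjoint
interiors, hence so do they. The last assertion follows from (\ref{mirror}) for
the horoballs which are not big, and from (i) and Proposition \ref{cover} (b) for
the big ones. \eop{\ref{block}}

\subsection{Joining the small cusps}

Fix a cusp $e$ of $M_1$ and $t\in\{u,\sigma\}$. Let $b_1,\dots,b_k$ be the small
cusps above $e$ with weight $t$, in all the blocks. They include the marked cusp
of $T(e,t)$. Each wall $\Sigma_{b_i}$ has exactly one nonstandard puncture, and it
lies above $p(e)$. So there are deck transformations of $N\to M_1$ which identify
these walls and match all their weights. Cut along the walls $\Sigma_{b_i}$ and
reglue them cyclically by these maps, respecting the transverse orientations.
This joins $b_1,\dots,b_k$ into one cusp. Do so for all $e$ and $t$.

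Next, cut along the distinguished walls of the scaling blocks, and along the walls
$\Sigma_v$ with $v$ standard. Finally, add a disjoint copy of $M_1$ cut along all
its walls, with the weight $w$. Let $Y$ be the resulting hyperbolic manifold with
totally geodesic boundary.

The transverse orientation divides $\partial Y$ into {\it bottom} and {\it top}
components. Each component, with its orientation and weighted cusp neighborhoods,
is a finite cover of a {\it model}. The model is the modular orbifold if the
component comes from a distinguished wall. Otherwise all its punctures are
standard, and the model is the wall of $M_1$ below it. The {\it class} of a
puncture of $\partial Y$ is its image in the model. The modular orbifold gives a
single class, denoted by $*$.

\begin{lemm}\label{Y}
Every cusp of $Y$ is an annulus running from a bottom puncture to a top puncture.
For each model, the bottom and the top cover it with the same total degree. The
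graph whose vertices are the classes and whose edges are the annuli is connected,
and has a loop at $*$.
\end{lemm}

\dem A big cusp is cut by $\Sigma$ only, and gives a loop at $*$. Every small cusp
has been joined to a marked one, which is cut by a distinguished wall. By Lemma
\ref{block} (ii), a standard cusp $v$ of a block is cut at most once when the
small cusps are joined. So it stays in one piece, which is then cut by $\Sigma_v$.
Hence no torus is left. Each cut creates one top and one bottom component, which
gives the equality of the degrees.

The annuli of the cut copy of $M_1$ connect all the classes lying on a given cusp
$e$. The marked cusp of $T(e,w(e))$ connects one of them to $*$. \eop{\ref{Y}}

\section{Reduction to one cusp}

We first make the boundary components with the same model isometric.

\begin{lemm}\label{hat}
There is a finite cover $\widehat Y$ of $Y$, with constant degree, such that:
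\begin{enumerate}
\item[(i)] The boundary components with a given model are copies of one regular
cover of this model, which has at least two punctures in each class. There are as
many on the bottom as on the top, and at least three on each.
\item[(ii)] For the modular model, this cover has an orientation reversing
isometry which preserves its cusp neighborhoods.
\item[(iii)] Two distinct annuli never join the same pair of boundary components.
\end{enumerate}
\end{lemm}

\dem The circumference $\lambda$ of an annulus of $Y$, measured on the weighted
horosphere, is its weight times an integer, hence is rational. Choose an integer
$\Lambda$ such that all the numbers $\Lambda/\lambda$ are large integers. Fill each
annulus with a singular arc of order $\Lambda/\lambda$. By the Dehn filling
theorem applied to the double of $Y$, and by Mostow rigidity, each component becomes
a compact hyperbolic orbifold with totally geodesic boundary, orthogonal to the
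singular arcs.

Fill the models by the same rule. Each filled boundary component is an orbifold
cover of its filled model. Apply Proposition \ref{lift} to each component of the
filled $Y$ and to its boundary, with $k=2$ and with $\ell$ the maximal length of a
singular arc. For each model, choose a torsion free, finite index, normal subgroup
of its orbifold group, which has large index and lies in all the relevant groups
$P'_i$. For the modular model, choose it normal in the full reflection group of the
triangle. Take these subgroups as the $N_i$'s.

Remove the preimages of the singular arcs from the resulting covers, and take
suitable numbers of copies to equalize the degrees. Then (ii) holds, and (i)
follows from Lemma \ref{Y}. Two annuli joining the same pair of components form a
$(2,\ell)$-cycle. It lifts to two common perpendiculars of a pair of planes, so the
two annuli coincide. \eop{\ref{hat}}

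Let $E$ be the set of annuli of $\widehat Y$. Let ${\cal A}$ be the group of
permutations of $E$ induced by the automorphisms of the whole bottom over the
models. These automorphisms permute the components with a given model arbitrarily,
and act independently on each one by deck transformations. Fix an isomorphism from
the top to the bottom over the models. It defines a permutation $\pi$ of $E$, which
sends an annulus to the one starting where it ends. Let ${\cal G}$ be the group
generated by ${\cal A}$ and $\pi$.

\begin{lemm}\label{alt}
The group ${\cal G}$ contains the alternating group of $E$.
\end{lemm}

\dem Consider the equivalence relation on $E$ generated by the supports of the
$3$-cycles of ${\cal G}$. It is ${\cal G}$-invariant, and it is enough to show that
it has only one class.

Let $x\in E$. Choose $\alpha\in{\cal A}$ moving $x$ and supported on the annuli
starting on the same component as $x$. Choose $\beta\in\pi^{-1}{\cal A}\pi$ moving
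$x$ and supported on the annuli ending on the same component as $x$. By Lemma
\ref{hat} (iii), the two supports meet only in $x$. So a commutator of $\alpha$ and
$\beta$ is a $3$-cycle with support $\{x,\alpha x,\beta x\}$, and $\beta x$ does not
start on the same component as $x$.

Let $E_p$ be the set of annuli starting at a puncture of class $p$, and take
$x\in E_p$. The elements of ${\cal A}$ fixing $\beta x$ move $x$ to any element of
$E_p$ which does not start on the component of $\beta x$. Since there are at least
three components with each model, invariance under ${\cal A}$ shows that all of
$E_p$ lies in one equivalence class $[p]$.

If an annulus runs from the class $p$ to the class $q$, then $\pi[p]=[q]$. The loop
in Lemma \ref{Y} gives $\pi[*]=[*]$, and the connectedness then gives $[p]=[*]$ for
all $p$. \eop{\ref{alt}}

Stack copies of $\widehat Y$, gluing each top to the next bottom by an isomorphism
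over the models, and identify also the last top with the first bottom. Since $\pi$
has finite order, any $g\in{\cal G}$ can be obtained as the permutation given by
following the annuli once around the stack.

We modify the last gluing, in order to avoid a parity obstruction. Fix two modular
components of the first bottom. Instead of gluing them to the top, glue them to
each other, using Lemma \ref{hat} (ii). Do the same for the two corresponding
components of the last top. The result is an orientable manifold without boundary.

Its cusps are the cycles of a graph on two copies $E^-,E^+$ of $E$. The edges of
this graph are the pairs $\{x^-,(gx)^+\}$, together with a fixed perfect matching
which contains a pair $\{x_0^-,x_1^-\}$. Among all the permutations $g$ of $E$, one
that minimizes the number of cycles has only one cycle. Indeed, exchanging the
images of two elements lying on different cycles joins these cycles. Exchanging the
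images of $x_0$ and $x_1$ does not change the number of cycles, so we may take $g$
even. By Lemma \ref{alt}, it belongs to ${\cal G}$.

Let $M$ be the manifold obtained for this $g$. All the gluings match the weighted
cusp neighborhoods. Hence $M$ is a complete orientable hyperbolic $3$-manifold with
finite volume and one cusp. It is connected, since each component has a cusp. Its
volume can be made arbitrarily large by taking more copies in Lemma \ref{hat}.

By Lemma \ref{block} (iii), the weighted horoballs cover a cusp neighborhood with
embedded interior. Some of them are tangent, on the modular walls. So this
neighborhood is maximal, and {\it the weighted horoballs form the family $\B_M$}.

\section{The Hurwitz constant of $M$}

Consider the universal cover of $M$. The lifts of the distinguished walls, including
that of the golden block, are the {\it special planes}. The lifts of all the other
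gluing surfaces are the {\it seams}. These planes are pairwise disjoint and cut
$\HH^3$ into convex {\it pieces}. Each piece is identified with a region of the
universal cover of a block or of $M_1$. So it has its own Ford horoballs, and each
horoball of $\B_M$ meeting it is a Ford horoball multiplied by a weight in
$[\sigma,1/\sigma]$.

The seams were glued by maps covering the identity of $M_1$. Hence a whole component
of the complement of the special planes is identified with a region of the
universal cover of $M_1$. In this region, the standard horoballs are horoballs
$w(v)B_v$.

\begin{lemm}\label{local}
Let $x$ be a point at depth at most $1$ in every horoball of $\B_M$, and let $U$ be
the ball of radius $R/2$ around $x$.
\begin{enumerate}
\item[(i)] If $U$ meets a special plane, it meets no other special plane and no
seam.
\item[(ii)] If $U$ meets a seam, it meets at most one nonstandard Ford horoball.
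\end{enumerate}
\end{lemm}

\dem The points of $U$ have Ford height at most $R/2+h+1$ in their pieces, so they
are low. If (i) failed, some piece would be bounded by two planes meeting $U$, one
of them special. This contradicts Proposition \ref{cover} (b) or Lemma \ref{block}
(i).

Assume that $U$ meets a seam, and meets a nonstandard Ford horoball $B$ in some
piece. By Lemma \ref{block} (i) and Proposition \ref{cover} (b), every seam which
bounds this piece and meets $U$ contains the center of $B$. So $B$ is also a
nonstandard horoball of the adjacent piece. By induction, $B$ is centered on every
seam meeting $U$. A wall $\Sigma_v$ crosses at most one nonstandard cusp, and at most
one lift of this cusp meets $U$, by Proposition \ref{cover} (b). Hence $B$ is unique.
\eop{\ref{local}}

Fix $K'$, depending only on $w$ and $u$, with $\max\{K(w),1/4\}<K'<K$.

\begin{prop}\label{trap}
Every geodesic line $c$ with $\kappa(c,\B_M)>K'$ is contained in a special plane.
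\end{prop}

\dem The constants $L_0,\dots,L_3$ below do not depend on $R$, and we take $R$ much
larger than all of them.

There is $L_0$ such that every geodesic segment of length $L_0$ in $\HH^3$ meets one
of the horoballs $2K'w(v)B_v$. Indeed, the complement of these horoballs is
cocompact, and a limit of longer and longer segments avoiding them would contradict
$K(w)<K'$.

Since $2K'>1/2$, Lemma \ref{local} applies to every point of $c$, and these points
have Ford height at most $h+1$. So a subsegment of $c$ which crosses no special
plane, and which stays within distance $L$ of one Ford horoball, has length bounded
in terms of $L$ and $h$.

We claim that, for a suitable $L_3$, every point $x$ of $c$ is within distance $L_3$
of a special plane. Assume not, and consider the points of $c$ within distance
$L_3/2$ of $x$. Each subsegment of length $L_0$ near them meets some $2K'w(v)B_v$,
and this horoball cannot be standard, since $\kappa(c,\B_M)>K'$. By the previous
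paragraph, there is $L_1\geq h+1$ such that each of these points is within distance
$L_1$ of two distinct nonstandard Ford horoballs.

By Lemma \ref{local} (ii), there is then no seam within distance $R/2$ of $x$. So the
ball of radius $L_3$ around $x$ lies in a single piece. Apply Proposition \ref{cover}
(c) in the corresponding block, with $A$ the union of the big cusps. If $L_3$ is large
enough, each of our points is within distance $C(L_1)$ of a big Ford horoball. By the
same bound on lengths, $x$ is within some distance $L_2$ of two distinct big Ford
horoballs. Now Proposition \ref{cover} (c) with $A$ empty gives a special plane within
distance $C(L_2)$ of $x$. This is a contradiction if $L_3>C(L_2)$, and the claim is
proved.

By Lemma \ref{local} (i), the special plane given by the claim is unique, and is
locally constant along $c$. So $c$ stays within a bounded distance of one plane, and
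is contained in it. \eop{\ref{trap}}

\noindent{\bf Proof of Theorem \ref{realize}.} By Hurwitz's classical theorem, every
geodesic line of $\Pi$ has $\kappa\leq1/\sqrt5$ for the Ford horodiscs. On a special
plane, $\B_M$ cuts an isometric copy of the Ford horodiscs, multiplied by $1$ for a
scaling block and by $u$ for the golden block. So every line $c$ in a special plane
satisfies
$$\kappa(c,\B_M)\leq\frac1{u\sqrt5}=K.$$
By Proposition \ref{trap}, all the other lines satisfy $\kappa(c,\B_M)\leq K'<K$.
Hence $K_M\leq K$ by (\ref{HP}).

Conversely, identify a special plane of the golden block with $\Pi$, and let $c$ join
the roots of $f=X^2-XY-Y^2$. It covers a closed geodesic of $M$. The form $f$ takes
nonzero values in $\OO$ on $\OO^2-\{0\}$, and $f(1,0)=1$. By (\ref{form}), the value
of $c$ for all the Ford horoballs is exactly $1/\sqrt5$. In particular its points are
low, so there is no seam and no other special plane within distance $R$ of $c$. If a
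horoball of $\B_M$ is within distance $|\log2K|$ of $c$, then its Ford horoball is
within distance $D$ of $\Pi$, so that its weight is $u$. Therefore
$\kappa(c,\B_M)=1/(u\sqrt5)$, and $K_M=K$.

Since the volume of $M$ can be arbitrarily large, there are infinitely many such
manifolds. \eop{\ref{realize}}

\noindent{\bf Remark.} The number $208^{-1/8}$ enters only through Proposition
\ref{packing}. By Theorem \ref{realize}, a weight $w$ with
$\max\{K(w),\,\max w/\sqrt5\}$ smaller than this number would extend the half-line to
the left. We do not know whether there is a weight with $K(w)<1/2$.

\end{document}
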